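\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp energy bounds for quasiconformal extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pankka and Rajala bounded the excess degree of a mapping by the $n/2$-energy of a $K$-quasiconformal extension field. We show that, for $n\ge3$ and $K\ge n-1$, the scale invariant $q$-energy gives such a bound if and only if $nK/(2K+1)<q<n-1$. For every $K$ we obtain an interval of exponents around $n/2$, and at $n/2$ the constant has the optimal order $K^{n-1}$. In the plane the estimate fails, and we find the sharp logarithmic correction.
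\end{abstract}

\maketitle

\section{Introduction}

Suppose that a mapping $f_0$ is given on a ball in $\R^n$ and that we wish to join it, across an annulus, to the identity by a mapping of bounded distortion. For quasiconformal embeddings, problems of this kind are solved by Sullivan's annulus theorem; see \cite{TV}. Without injectivity there is an obstruction: an extension can exist only if the local degree of $f_0$ is at most one. Pankka and Rajala \cite{PR} turned this obstruction into an inequality. They joined the differentials of the two mappings by a quasiconformal frame, a notion studied in \cite{HPR}, and showed that the $L^{n/2}$-norm of its exterior derivative controls the amount by which the degree exceeds one. In this article we show that $n/2$ is an interior point of an interval of admissible exponents, and we determine this interval when the distortion bound is at least $n-1$.

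To state the results, let $B^n(r)$ and $S^{n-1}(r)$ be the open ball and the sphere of radius $r$ centered at the origin, and let $A(r,R)=B^n(R)\setminus\bar B^n(r)$, $0<r<R<\infty$. A \emph{frame} $\rho=(\rho_1,\ldots,\rho_n)$ is an $n$-tuple of measurable $1$-forms on $\R^n$. We identify it with the matrix field whose rows are the $\rho_i$, and write $|\rho|$ for the operator norm and $J_\rho$ for the determinant. It is a \emph{$W^\loc_{p,q}$-frame} if $\rho\in L^p_\loc$ and the weak exterior derivative $d\rho=(d\rho_1,\ldots,d\rho_n)$ is in $L^q_\loc$. It is \emph{$K$-quasiconformal} in a set if
\begin{equation}\label{eq:QC}\tag{QC}
|\rho|^n\le KJ_\rho
\end{equation}
almost everywhere in that set.

Throughout, $f_0$ and $f_1$ are continuous mappings in $W^{1,n}_\loc(\R^n,\R^n)$. Following \cite{PR}, we say that $\rho$ \emph{$K$-quasiconformally connects $df_0$ and $df_1$ in $A(r,R)$} if $\rho=df_0$ in $B^n(r)$, $\rho=df_1$ outside $\bar B^n(R)$, and \eqref{eq:QC} holds in $A(r,R)$. For $f_1=\id$ we write $df_1=dx$. The \emph{excess degree} of $f_0$ is
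\[
\exc(f_0,r)=\int_{\R^n\setminus f_0S^{n-1}(r)}\max\{\deg(y,f_0,B^n(r))-1,0\}\,dy .
\]
The main theorem of \cite{PR} states that
\begin{equation}\label{eq:PR}
\exc(f_0,r)\le C(n,K)\norm{d\rho}_{n/2}^n
\end{equation}
if $n\ge3$, $p>n$, and a $W^\loc_{p,n/2}$-frame $\rho$ $K$-quasiconformally connects $df_0$ and $dx$ in $A(r,2r)$. We know of no later improvement of this estimate. Our main theorem places it in a scale invariant family.

\begin{thm}\label{thm:main}
Let $n\ge3$, $K\ge1$, and
\begin{equation}\label{eq:range}
\frac{nK}{2K+1}<q<n-1,\qquad q\ge\frac{n(n-1)}{2n-1}.
\end{equation}
If a $W^\loc_{n,1}$-frame $\rho$ $K$-quasiconformally connects $df_0$ and $dx$ in $A(r,R)$, then
\begin{equation}\label{eq:main}
\exc(f_0,r)\le C\left(\int_{A(r,R)}|d\rho|^q\,(|x|-r)^{2q-n}\,dx\right)^{n/q},
\end{equation}
where $C=C(n,K,q)$. For $q\ge n/2$ one can take $C=C(n,q)K^{n-1}$.
\end{thm}

The exponent $q=n/2$ satisfies \eqref{eq:range} for every $K$. It gives \eqref{eq:PR} without the hypothesis $p>n$, for all annuli, and with $K^{n-1}$ in place of the power $K^n$ arising in \cite[Proposition 4.1]{PR}. If $q<n/2$ and $d\rho$ vanishes in $A(r,r')$, as happens when a quasiregular $f_0$ is extended from the larger ball $B^n(r')$, the right side of \eqref{eq:main} is at most $C(r'-r)^{2n-n^2/q}\norm{d\rho}_q^n$.

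Both ends of the interval in \eqref{eq:range}, and the power of $K$, are optimal.

\begin{thm}\label{thm:sharp}
Let $n\ge3$ and $q\ge1$.
\begin{itemize}
\item[(a)] Let $K\ge2$, and let $q\le nK/(2K+1)$ or $q\ge n-1$. In every annulus there are pairs $f_0$, $\rho$ as in Theorem \ref{thm:main} for which the integral in \eqref{eq:main} stays bounded while $\exc(f_0,r)\to\infty$.
\item[(b)] If $R=2r$ and $K\ge K_0(n)$, every constant valid in \eqref{eq:main} is at least $c(n,q)K^{n-1}$, where $c(n,q)>0$.
\end{itemize}
\end{thm}

For $K\ge n-1$ the second condition in \eqref{eq:range} follows from the first. Hence we have a complete answer in this case.

\begin{cor}\label{cor:iff}
Let $n\ge3$, $K\ge n-1$, and $q\ge1$. Then \eqref{eq:main} holds, with a constant independent of $f_0$ and $\rho$, if and only if
\[
\frac{nK}{2K+1}<q<n-1 .
\]
\end{cor}

For smaller $K$ our answer is not complete. When $2\le K<n-1$, the exponents $nK/(2K+1)<q<n(n-1)/(2n-1)$ remain undecided. When $K<2$, we decide no exponent outside \eqref{eq:range}.

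In the plane, \cite{PR} remarks that similar estimates hold with other norms. We show that the $L^1$-norm is indeed insufficient, in contrast with the rigidity estimate for rotation fields in \cite{MSZ}, and we find the weight that is needed.

\begin{thm}\label{thm:plane}
Let $n=2$. If a $W^\loc_{2,1}$-frame $\rho$ $K$-quasiconformally connects $df_0$ and $dx$ in $A(r,R)$, then
\begin{equation}\label{eq:plane}
\exc(f_0,r)\le C(K)\left(\int_{A(r,R)}|d\rho|\,\log^{1/2}\frac{eR}{|x|-r}\,dx\right)^2 .
\end{equation}
Even for $K=1$ and a fixed annulus, no such estimate holds with a weight $w(|x|-r)$, where $w\ge0$ is continuous on $(0,\infty)$ and $w(t)=o(\log^{1/2}(1/t))$ as $t\to0$. In particular, \eqref{eq:PR} is false for $n=2$.
\end{thm}

Finally, the identity may be replaced by an arbitrary mapping. A translation then has to be allowed, since $\rho$ does not see additive constants.

\begin{thm}\label{thm:two}
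Let $n$, $K$, and $q$ be as in Theorem \ref{thm:main}. If a $W^\loc_{n,1}$-frame $\rho$ $K$-quasiconformally connects $df_0$ and $df_1$ in $A=A(r,R)$, then there is $c\in\R^n$ such that
\begin{multline*}
\int\max\{\deg(y,f_0,B^n(r))-\deg(y-c,f_1,B^n(R)),0\}\,dy\\
\le C\left(\int_A|d\rho|^q\dist(x,\partial A)^{2q-n}\,dx\right)^{n/q},
\end{multline*}
where $C=C(n,K,q,R/r)$ and the first integral is over the points at which both degrees are defined.
\end{thm}

As in \cite{PR}, and in rigidity theory for incompatible fields \cite{LL}, we approximate $\rho$ by the differential of a mapping $f$ and estimate the error by a potential of $d\rho$. For $q\ge n/2$ the error is controlled in $L^n$, and it suffices to bound the negative part of $J_f$, which is the idea of \cite[Section 4]{PR}. For $q<n/2$ this integral is not controlled by the energy, and we have to show that most of it cancels. The mapping $f$ satisfies a distortion inequality with a defect, of the kind studied in \cite{KO}. We prove that, up to the defect, the integral of its negative degree on a ball of radius $t$ decays like $t^{-n/K}$. This is a version of the isoperimetric argument for the H\"older continuity of quasiregular mappings \cite{Re}. We then apply the ball growth method of Jerrard \cite{Je} and Sandier \cite{Sa}, which Henao and Serfaty \cite{HS} combined with the isoperimetric inequality in their work on cavitation.

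The Sobolev conjugate of $nK/(2K+1)$ is $nK/(K+1)$, the critical exponent for weakly quasiregular mappings conjectured by Iwaniec and Martin \cite{IM}. We refer to \cite{HZ} for this conjecture, and to \cite{Ag}, where sharp results in even dimensions are announced. Our arguments neither use nor prove the conjecture.

The paper proceeds as follows. Section \ref{sec:preli} collects facts on the degree and on matrices. Potential estimates are proved in Section \ref{sec:pot}, and the decay of the negative degree in Section \ref{sec:balls}. They are combined in Section \ref{sec:proof}, which contains the proofs of all the upper bounds. The examples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:preli}

We write $a^\pm=\max\{\pm a,0\}$, and $\norm{\cdot}_{p,D}$ for the norm of $L^p(D)$. The Hardy--Littlewood maximal function of $g$ is $\cM g$, and
\[
Ig(x)=\int_{\R^n}\frac{g(z)}{|x-z|^{n-1}}\,dz
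\]
is its Riesz potential. For a family $\cF$ of balls, $\rad\cF$ is the sum of the radii and $\bigcup\cF$ is the union. A \emph{packing} is a finite, possibly empty, family of pairwise disjoint closed balls.

\subsection{Topological degree}

Let $f\in W^{1,n}_\loc(\R^n,\R^n)$, not necessarily continuous, and let $D$ be a bounded Borel set. By the area formula for Sobolev mappings \cite{Ha}, there is an integer valued function $N(\cdot,D)\in L^1(\R^n)$ such that
\begin{equation}\label{eq:cov}
\int_D\eta(f(x))J_f(x)\,dx=\int_{\R^n}\eta(y)N(y,D)\,dy
\end{equation}
for all bounded Borel functions $\eta$. It is the sum of the signs of $J_f$ over the preimages of $y$ in $D$, after a fixed null set has been removed from the domain. The function $N$ is additive in $D$. Hence the \emph{negative degree}
\[
V(D)=\int_{\R^n}N(y,D)^-\,dy
\]
satisfies
\begin{equation}\label{eq:V}
V(D)\le\int_DJ_f^-\qquad\text{and}\qquad V\Big(\bigcup_iD_i\Big)\le\sum_iV(D_i)
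\end{equation}
for countably many disjoint sets $D_i$ with bounded union.

Suppose that $D$ is an open ball, $h\in W^{1,n}(D,\R^n)$ is continuous in $\bar D$, and $f-h\in W^{1,n}_0(D,\R^n)$. Then
\begin{equation}\label{eq:Ndeg}
N(y,D)=\deg(y,h,D)\quad\text{for almost every }y\notin h(\partial D).
\end{equation}
Indeed, there are smooth mappings that converge to $f$ in $W^{1,n}(D)$ and to $h$ uniformly on $\partial D$. We apply the classical degree formula to them, with $\eta\in C_0(\R^n\setminus h(\partial D))$, and pass to the limit.

\subsection{Perturbations of quasiconformal matrices}

\begin{lem}\label{lem:matrix}
Let $P$ and $S$ be $n\times n$ matrices with $|P|^n\le K\det P$, and let $K'>K$. Then
\begin{align}
(\det(P+S))^-&\le n(K+1)^{n-1}|S|^n,\label{eq:m1}\\
|P+S|^n&\le K'\det(P+S)+C(n,K,K')|S|^n.\label{eq:m2}
\end{align}
\end{lem}

\begin{proof}
Both $|P+S|^n-|P|^n$ and $\det(P+S)-\det P$ are at most $n|S|(|P|+|S|)^{n-1}$ in absolute value. If $\det(P+S)<0$, then $P+tS$ is singular for some $t\in[0,1]$, so the smallest singular value of $P$ is at most $|S|$. Thus $|P|^n\le K|P|^{n-1}|S|$, that is, $|P|\le K|S|$. This gives \eqref{eq:m1}. Since $|P|^n-K'\det P\le-(K'/K-1)|P|^n$, Young's inequality gives \eqref{eq:m2}.
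\end{proof}

\section{Potentials of frames}\label{sec:pot}

In this section and in Section \ref{sec:proof}, $\rho$ is a $W^\loc_{n,1}$-frame that $K$-quasiconformally connects $df_0$ and $df_1$ in $A=A(r,R)$. For Theorems \ref{thm:main} and \ref{thm:plane} we take $f_1=\id$ and $\Omega=\R^n\setminus\bar B^n(r)$. For Theorem \ref{thm:two} we take $\Omega=A$. In all cases $\rho$ is $K$-quasiconformal in $\Omega$, and $d\rho=0$ almost everywhere outside $A$. We put $\delta(x)=\dist(x,\R^n\setminus\Omega)$. If $n\ge3$, we assume \eqref{eq:range}; if $n=2$, we set $q=1$. Let
\[
E=\int_A|d\rho|^q\delta^{2q-n}\quad(n\ge3),\qquad
E=\int_A|d\rho|\log^{1/2}(eR/\delta)\quad(n=2).
\]
We may assume that $E<\infty$. We call the case $n\ge3$, $q\ge n/2$ the \emph{upper range}, and the remaining cases, including $n=2$, the \emph{lower range}.

Let $\Gamma$ be the fundamental solution of the Laplacian. The frame $\omega=\rho-df_1$ is in $L^n$ and vanishes outside $\bar B^n(R)$. Writing $\omega_i=\sum_k\omega_{ik}\,dx_k$, we define a mapping $u$ and a frame $\sigma$ by
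\[
u_i=\sum_k\partial_k\Gamma*\omega_{ik},\qquad\sigma=\rho-df_1-du .
\]
By the Calder\'on--Zygmund inequality, $u\in W^{1,n}_\loc(\R^n,\R^n)$. Also, $u$ is smooth outside $\bar B^n(R)$ and tends to zero at infinity. Since
\[
\sigma_{ik}=\sum_m\partial_m\Gamma*(\partial_m\omega_{ik}-\partial_k\omega_{im})
\]
and $d\omega=d\rho$, the frame $\sigma$ is smooth outside $\bar A$, and
\begin{equation}\label{eq:sigma}
|\sigma|\le C(n)\,I|d\rho| .
\end{equation}
The coefficients of $d\omega$ have integral zero, and therefore
\begin{equation}\label{eq:tail}
|\sigma(x)|\le C(n)R|x|^{-n}\norm{d\rho}_1\quad\text{for }|x|\ge2R .
\end{equation}

In the lower range we separate the short range part of the potential. For $j\in\Z$, let $g_j$ be equal to $|d\rho|$ on $\{2^j\le\delta<2^{j+1}\}$ and to zero elsewhere, and let
\[
e_j=2^{j(2q-n)}\norm{g_j}_q^q,\qquad
v_j(x)=\int_{B^n(x,2^{j-1})}\frac{g_j(z)}{|x-z|^{n-1}}\,dz .
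\]
Then $\sum_je_j\le CE$, and
\begin{equation}\label{eq:supp}
v_j=0\quad\text{outside }\{2^{j-1}\le\delta\le5\cdot2^{j-1}\}.
\end{equation}
In the upper range we set $v_j=0$.

\begin{lem}\label{lem:split}
There are $C=C(n,q)$ and a function $H\ge0$ such that
\[
|\sigma|\le C\sum_jv_j+H\qquad\text{and}\qquad\norm H_n\le CE^{1/q}.
\]
In particular, $\norm\sigma_{n,\R^n\setminus\Omega}\le CE^{1/q}$.
\end{lem}

\begin{proof}
In the upper range we use the trace theorem of Adams \cite[Theorem 7.2.2]{AH}: if $1<p<n$, $p<t<\infty$, and a measure $\mu$ satisfies $\mu(B^n(x,s))\le C_0s^{t(n-p)/p}$ for all balls, then $\norm{Ih}_{L^t(\mu)}\le C(n,p,t,C_0)\norm h_p$. We take $p=n/(n-1)$, $t=q/(q-1)$, and $d\mu=\chi_\Omega\delta^{-b}\,dx$ with $b=(2q-n)/(q-1)$. Since $n/2\le q<n-1$, we have $0\le b<1$. Since $\partial\Omega$ consists of one or two spheres,
\[
\mu(B^n(x,s))\le C(n,b)s^{n-b},\qquad\text{and}\qquad n-b=t(n-2)=t(n-p)/p .
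\]
Thus, for $h\ge0$,
\[
\int h\,I|d\rho|=\int|d\rho|\,Ih\le E^{1/q}\norm{Ih}_{L^t(\mu)}\le CE^{1/q}\norm h_p .
\]
By duality and \eqref{eq:sigma}, we may take $H=CI|d\rho|$.

In the lower range, $I|d\rho|=\sum_jv_j+H_0$, where
\[
H_0(x)=\sum_j\int_{|x-z|\ge2^{j-1}}\frac{g_j(z)}{|x-z|^{n-1}}\,dz .
\]
Let first $n\ge3$, and let $\tilde g_j(x)$ be the mean of $g_j$ over $B^n(x,2^{j-1})$. If $|x-z|\ge2^{j-1}>|z-z'|$, then $|x-z'|\le2|x-z|$. Hence $H_0\le2^{n-1}I(\sum_j\tilde g_j)$. Young's convolution inequality gives $\norm{\tilde g_j}_{n/2}\le Ce_j^{1/q}$. The functions $\tilde g_j$ satisfy \eqref{eq:supp}, so their supports have bounded overlap. By the Hardy--Littlewood--Sobolev inequality and $q<n/2$,
\[
\norm{H_0}_n\le C\Big\lVert\sum_j\tilde g_j\Big\rVert_{n/2}\le C\Big(\sum_je_j^{n/(2q)}\Big)^{2/n}\le CE^{1/q},
\]
and we take $H=CH_0$.

Let now $n=2$. By Minkowski's inequality,
\[
\norm{H_0}_{2,B^2(2R)}\le\int_A|d\rho(z)|\Big(\int_{\delta(z)/4\le|y|\le3R}\frac{dy}{|y|^2}\Big)^{1/2}dz\le CE .
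\]
We take $H=CH_0$ in $B^2(2R)$ and $H=|\sigma|$ elsewhere, and use \eqref{eq:tail}.
\end{proof}

The $L^n$-norms of the functions $v_j$ are not controlled by $E$. They are controlled outside a family of balls of small total radius. In the lower range we set
\[
\beta=\frac{n(n-2q)}q\quad(n\ge3),\qquad\beta=\frac1K\quad(n=2).
\]
For $n\ge3$, the inequality $q>nK/(2K+1)$ is equivalent to $\beta<n/K$. Thus, in all dimensions,
\begin{equation}\label{eq:beta}
0<\beta<n/K .
\end{equation}
The proof of the next lemma uses the pointwise method of Hedberg \cite{He}, in the form given by Adams \cite{Ad}.

\begin{lem}\label{lem:except}
In the lower range, for every $j\in\Z$ and $a>0$ there is a countable family $\cG$ of closed balls such that $\rad\cG\le a$ and
\[
\int_{\R^n\setminus\bigcup\cG}v_j^n\le C(n,q,\beta)\,(2^j/a)^\beta e_j^{n/q}.
\]
\end{lem}

\begin{proof}
We write $g=g_j$ and may assume that $\norm g_q=1$. Let $S$ be the set of points $x$ such that $\int_{B^n(x,t)}g^q>5t/a$ for some $t>0$. By the $5r$-covering theorem, $S$ is covered by a family $\cG$ with $\rad\cG\le a$. For $x\notin S$, $t>0$, and $0\le s\le1$,
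\begin{equation}\label{eq:morrey}
\int_{B^n(x,t)}g^q\le\min\{1,5t/a\}\le5(t/a)^s .
\end{equation}

Let $n\ge3$ and $s=n(n-2q)/(n-q)$. The inequality $s\le1$ is the second condition in \eqref{eq:range}. By H\"older's inequality and \eqref{eq:morrey}, the mean of $g$ over $B^n(x,t)$ is at most $Ca^{-s/q}t^{-n/(n-q)}$. Hence, for $x\notin S$,
\[
Ig(x)\le C\int_0^\infty\min\{\cM g(x),\,a^{-s/q}t^{-n/(n-q)}\}\,dt\le Ca^{-\beta/n}\cM g(x)^{q/n}.
\]
Since $q>1$, the maximal theorem gives $\int_{\R^n\setminus S}v_j^n\le Ca^{-\beta}$. This is the claim, because $e_j^{n/q}=2^{-j\beta}$.

Let $n=2$ and $\ell=2^{j-1}$. By the Cauchy--Schwarz inequality,
\[
v_j(x)^2\le\int_{B^2(x,\ell)}\frac{g(z)\,dz}{|x-z|^{\beta/2}}\int_{B^2(x,\ell)}\frac{g(z)\,dz}{|x-z|^{2-\beta/2}} .
\]
For $x\notin S$, the first factor is at most $Ca^{-\beta}\ell^{\beta/2}$ by \eqref{eq:morrey} with $s=\beta$. The integral of the second factor over $x\in\R^2$ is $C\ell^{\beta/2}$. Since $e_j=1$, the claim follows.
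\end{proof}

\section{Negative degree and growing balls}\label{sec:balls}

In this section $f\in W^{1,n}_\loc(\R^n,\R^n)$ and $K\ge1$ are arbitrary. We measure the failure of $K$-quasiregularity by
\begin{equation}\label{eq:nu}
\nu(D)=\int_D\big(K^{-1}|Df|^n-J_f\big)^+ .
\end{equation}
The integrand is at least $J_f^-$. Therefore \eqref{eq:V} gives
\begin{equation}\label{eq:sub}
V(D)\le\sum_iV(D_i)+\nu\Big(D\setminus\bigcup_iD_i\Big)
\end{equation}
for finitely many balls $D_i\subset D$ with disjoint interiors.

\begin{lem}\label{lem:decay}
For $x_0\in\R^n$ and $0<s<T$,
\begin{equation}\label{eq:decay}
V(B^n(x_0,T))\le(s/T)^{n/K}V(B^n(x_0,s))+\nu\big(B^n(x_0,T)\setminus B^n(x_0,s)\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $x_0=0$ and that $f$ is Borel. Let
\[
U(t,y)=N(y,B^n(t)),\qquad v(t)=V(B^n(t)),\qquad F(x)=(|x|,f(x)).
\]
The $L^1$-distance of $U(t,\cdot)$ and $U(t',\cdot)$ is at most $\int_{A(t,t')}|J_f|$ for $t<t'$. Thus $U\in L^1((0,T)\times\R^n)$, and $v$ is absolutely continuous. Put $\xi=(\cof Df)x/|x|$, so that $|\xi|\le|Df|^{n-1}$. For $\varphi\in C^\infty_0((0,T)\times\R^n)$, formula \eqref{eq:cov} gives
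\begin{align*}
\iint U\,\partial_t\varphi&=\int_0^T\!\!\int_{B^n(t)}(\partial_t\varphi)(t,f)J_f\,dx\,dt=-\int_{B^n(T)}\varphi(F)J_f\,dx,\\
\iint U\,\nabla_y\varphi&=\int_0^T\!\!\int_{B^n(t)}(\nabla_y\varphi)(t,f)J_f\,dx\,dt=\int_{B^n(T)}\varphi(F)\,\xi\,dx .
\end{align*}
The last equality follows from the divergence theorem for smooth $f$, and by approximation in $W^{1,n}$ in general. So $U$ has bounded variation, and $DU$ is the push-forward under $F$ of the vector measure $(J_f,-\xi)\,dx$.

By the coarea formula \cite[Theorem 3.40]{AFP}, $|DU|=|DU^+|+|DU^-|$ as measures. Since also $DU=DU^+-DU^-$, there is a Borel function $\lambda$ with values in $[0,1]$ such that $DU^-=-\lambda\,DU$. Let $\chi=\lambda\circ F$. Then $DU^-$ is the push-forward of $\chi\,(-J_f,\xi)\,dx$. Consequently, for almost every $t$,
\begin{equation}\label{eq:front}
v'(t)=-\int_{S^{n-1}(t)}\chi J_f,\qquad
|D_yU^-(t,\cdot)|(\R^n)\le\int_{S^{n-1}(t)}\chi|Df|^{n-1}.
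\end{equation}
The first formula is obtained by integrating $\partial_tU^-$ in $y$. For the second, we average $U^-$ over $(t,t+h)$, let $h\to0$, and use the lower semicontinuity of the total variation.

Let $\omega_n=|B^n(1)|$. Since $U^-$ is integer valued, $U^-\le(U^-)^{n/(n-1)}$. The isoperimetric inequality in its Sobolev form, \eqref{eq:front}, and H\"older's inequality now give
\[
n\omega_n^{1/n}v(t)^{\frac{n-1}n}\le\int_{S^{n-1}(t)}\chi|Df|^{n-1}
\le(n\omega_nt^{n-1})^{1/n}\Big(\int_{S^{n-1}(t)}\chi|Df|^n\Big)^{\frac{n-1}n}.
\]
Thus, by \eqref{eq:nu} and \eqref{eq:front},
\[
\frac n{Kt}\,v(t)\le\frac1K\int_{S^{n-1}(t)}\chi|Df|^n\le-v'(t)+\frac d{dt}\nu(B^n(t)).
\]
We multiply by $t^{n/K}$ and integrate from $s$ to $T$.
\end{proof}

The next proposition says that a large defect is harmless if it is sufficiently concentrated.

\begin{prop}\label{prop:balls}
Let $0<\beta<n/K$, $\ell>0$, and $M\ge0$. Let $Z$ be a bounded Borel set and $Z'=\{x\colon\dist(x,Z)\le\ell\}$. Suppose that for every $0<a\le\ell$ there is a countable family $\cG$ of closed balls with
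\[
\rad\cG\le a\qquad\text{and}\qquad\nu\Big(Z'\setminus\bigcup\cG\Big)\le M(\ell/a)^\beta .
\]
Then there is a packing $\cF$ with $\rad\cF\le\ell/2$ and
\[
\sum_{D\in\cF}V(D)+\nu\Big(Z\setminus\bigcup\cF\Big)\le C(n,K,\beta)M .
\]
\end{prop}

\begin{proof}
The measure $\nu$ is absolutely continuous and finite on $Z'$. If $M=0$, then $\nu(Z')=0$ and the empty packing will do. So let $M>0$. After doubling $M$, we may take the families $\cG$ to be finite.

Let $\tilde\nu$ be the restriction of $\nu$ to $Z'$. For a ball $D$, let $\tilde V(D)=V(D)$ if $D\subset Z'$, and $\tilde V(D)=0$ otherwise. For balls, \eqref{eq:sub} and \eqref{eq:decay} remain true with $\tilde V$ and $\tilde\nu$, since either the largest ball lies in $Z'$ or the left side is zero. We write $\tilde V(\cF)=\sum_{D\in\cF}\tilde V(D)$ and use two operations.

\emph{Merging.} Let $\cF$ and $\cG$ be finite families of closed balls, those in $\cF$ having disjoint interiors. Two intersecting balls are contained in a ball whose radius is at most the sum of their radii. Making such replacements in $\cF\cup\cG$ as long as possible, we obtain a packing $\cF'$ that covers both families and has $\rad\cF'\le\rad\cF+\rad\cG$. By \eqref{eq:sub},
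\[
\tilde V(\cF')\le\tilde V(\cF)+\tilde\nu\Big(\bigcup\cF'\setminus\bigcup\cF\Big).
\]

\emph{Growth.} Let $\cF$ be a packing and $\tau>1$. We dilate all its balls about their centers by a common increasing factor. Whenever some of them touch, we merge, with $\cG$ empty, and continue. We stop when the product of the factors is $\tau$. Each merging lowers the number of balls, so there are finitely many steps. The result is a packing $\cF'$ covering $\cF$ with $\rad\cF'\le\tau\rad\cF$. The sets added at different steps are disjoint, and hence \eqref{eq:decay} gives
\[
\tilde V(\cF')\le\tau^{-n/K}\tilde V(\cF)+\tilde\nu\Big(\bigcup\cF'\setminus\bigcup\cF\Big).
\]

Since $\beta<n/K$, we can fix $\tau\in(1,2)$ with $\tau^{n/K}>2^\beta$. Let $a_k=(1-\tau/2)2^{-k-1}\ell$ for $k\ge0$, and let $\cG_k$ be a finite family corresponding to $a_k$. Fix $m$ so large that $\tau^{-mn/K}\nu(Z')\le M$. Let $\cF_m$ be obtained by merging $\cG_m$; then $\tilde V(\cF_m)\le\nu(Z')$. For $k=m-1,\ldots,0$, we obtain $\cF_k$ by growing $\cF_{k+1}$ by the factor $\tau$ and merging the result with $\cG_k$. Since $\cF_{k+1}$ covers $\cG_{k+1}$,
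\[
\rad\cF_k\le\tau\rad\cF_{k+1}+a_k,\qquad
\tilde V(\cF_k)\le\tau^{-n/K}\tilde V(\cF_{k+1})+CM2^{k\beta}.
\]
Therefore $\rad\cF_0\le\sum_k\tau^ka_k=\ell/2$ and
\[
\tilde V(\cF_0)\le M+CM\sum_{k\ge0}\big(2^\beta\tau^{-n/K}\big)^k\le CM .
\]
Let $\cF$ consist of the balls of $\cF_0$ that meet $Z$. They lie in $Z'$, so $\tilde V=V$ on them. Also $\nu(Z\setminus\bigcup\cF)\le\nu(Z'\setminus\bigcup\cG_0)\le CM$.
\end{proof}

\section{Degree estimate and proofs of the upper bounds}\label{sec:proof}

We return to the setting of Section \ref{sec:pot}. The sets $\Omega_t=\{x\in\Omega\colon\delta(x)\le t\}$ are bounded.

\begin{prop}\label{prop:key}
Let $f\in W^{1,n}_\loc(\R^n,\R^n)$ satisfy $|Df-\rho|\le|\sigma|+G$ almost everywhere in $\Omega$, where $G\in L^n(\Omega)$ is non-negative. Then there are numbers $t_j\to\infty$ such that the negative degree of $f$ satisfies
\[
V(\Omega_{t_j})\le C\big(E^{n/q}+\norm G_{n,\Omega}^n\big),
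\]
where $C=C(n,K,q)$. In the upper range, $C=C(n,q)K^{n-1}$.
\end{prop}

\begin{proof}
In the upper range, \eqref{eq:V} and \eqref{eq:m1} give, for every $t$,
\[
V(\Omega_t)\le\int_\Omega J_f^-\le n(K+1)^{n-1}\norm{H+G}_{n,\Omega}^n,
\]
and the claim follows from Lemma \ref{lem:split}.

Consider the lower range. By \eqref{eq:beta}, we can fix $K'>K$ with $\beta<n/K'$. We apply Section \ref{sec:balls} with $K'$ in place of $K$. By \eqref{eq:m2}, Lemma \ref{lem:split}, and \eqref{eq:supp}, the density of $\nu$ in $\Omega$ is at most
\[
C\sum_iv_i^n+C(H+G)^n .
\]
For $j\in\Z$, let $Z_j=\{2^{j-1}\le\delta\le2^{j+1}\}$ and $\ell_j=2^{j-3}$. The closed $\ell_j$-neighborhood $Z_j'$ of $Z_j$ lies in $\{3\ell_j\le\delta\le17\ell_j\}\subset\Omega$. By \eqref{eq:supp}, $v_i$ vanishes on $Z_j'$ unless $|i-j|\le2$. We apply Lemma \ref{lem:except}, with $a/5$ in place of $a$, to each of these five functions. This verifies the hypothesis of Proposition \ref{prop:balls} for $Z_j$ and $\ell_j$, with
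\[
M_j=C\sum_{|i-j|\le2}e_i^{n/q}+C\int_{Z_j'}(H+G)^n .
\]
Let $\cF_j$ be the resulting packing, so that $\rad\cF_j\le2^{j-4}$. Since the sets $Z_j'$ have bounded overlap and $n/q>1$,
\begin{equation}\label{eq:sumM}
\sum_jM_j\le C\big(E^{n/q}+\norm G_{n,\Omega}^n\big).
\end{equation}

The function $\delta$ is $1$-Lipschitz. Hence the set of its values on the balls of $\cF_j\cup\cF_{j+1}$ has measure at most $2(2^{j-4}+2^{j-3})<2^j$. We choose $t_j\in(2^j,2^{j+1})$ outside this set, and let $A_j=\{t_{j-1}<\delta\le t_j\}\subset Z_j$. Each ball of $\cF_j$ either lies in $A_j$ or is disjoint from it. By \eqref{eq:sub},
\[
V(A_j)\le\sum_{D\in\cF_j}V(D)+\nu\Big(Z_j\setminus\bigcup\cF_j\Big)\le CM_j .
\]
Since $\Omega_{t_j}$ is the disjoint union of the sets $A_i$, $i\le j$, the claim follows from \eqref{eq:V} and \eqref{eq:sumM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:plane}]
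In $B^n(r)$, let $w=f_0-\id-u$. Then $dw=\sigma$, so $w$ is smooth in $B^n(r)$. We extend it by $w(x)=w(r^2x/|x|^2)$ to a mapping in $W^{1,n}_\loc(\R^n,\R^n)$. By the conformal invariance of the $n$-energy and Lemma \ref{lem:split},
\[
\norm{Dw}_{n,\Omega}=\norm\sigma_{n,B^n(r)}\le C(n,q)E^{1/q}.
\]
Let $f=\id+u+w$. Then $f=f_0$ in $B^n(r)$, and $Df-\rho=Dw-\sigma$. Proposition \ref{prop:key}, with $G=|Dw|$, gives radii $L_j\to\infty$ such that
\[
V(A(r,L_j))\le CE^{n/q},
\]
with a constant of the asserted form.

Outside $B^n(2R)$ the mapping $f$ is smooth, and $|f(x)-x|\le C_0$ for some finite $C_0$. By \eqref{eq:Ndeg} and homotopy invariance, $N(y,B^n(L_j))=1$ for almost every $y$ with $|y|<L_j-C_0$, when $j$ is large. For almost every such $y$ outside $f_0S^{n-1}(r)$, we conclude from \eqref{eq:Ndeg} that
\[
N(y,A(r,L_j))=1-\deg(y,f_0,B^n(r)).
\]
We integrate the negative parts and let $j\to\infty$. By monotone convergence, $\exc(f_0,r)\le CE^{n/q}$.
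\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $w_0=f_0-f_1-u$ in $B^n(r)$ and $w_1=-u$ outside $\bar B^n(R)$. Both mappings have differential $\sigma$. We extend them to $A$ by the inversions in $S^{n-1}(r)$ and $S^{n-1}(R)$, respectively. By Lemma \ref{lem:split}, $\norm{Dw_i}_{n,A}\le CE^{1/q}$ for $i=0,1$.

Let $c$ be the mean of $w_0-w_1$ over $A$. Let $\psi$ be a cut-off function with $\psi=1$ in $B^n(r)$, $\psi=0$ outside $B^n(R)$, and $|\nabla\psi|\le2/(R-r)$. We set $w=\psi w_0+(1-\psi)(w_1+c)$. By the Poincar\'e inequality in $A$,
\[
\norm{Dw}_{n,A}\le C(n,q,R/r)E^{1/q}.
\]
The mapping $f=f_1+u+w$ is equal to $f_0$ in $B^n(r)$ and to $f_1+c$ outside $B^n(R)$, and $Df-\rho=Dw-\sigma$. Proposition \ref{prop:key} gives $V(A)\le CE^{n/q}$. By \eqref{eq:Ndeg},
\[
N(y,A)=\deg(y-c,f_1,B^n(R))-\deg(y,f_0,B^n(r))
\]
for almost every $y$ at which both degrees are defined. This proves the theorem.
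\end{proof}

\section{Frames of small energy}\label{sec:ex}

In this section we prove Theorem \ref{thm:sharp} and the second part of Theorem \ref{thm:plane}. By scaling, we assume that $r=1$. All the frames below are bounded and have bounded exterior derivative, so they also satisfy the integrability assumptions of \cite{PR}. The \emph{distortion} of a matrix $P$ with $\det P>0$ is $|P|^n/\det P$; it is submultiplicative.

We put $r_1=(1+R)/2$ and fix smooth radial functions $\psi_0,\psi_1\colon\R^n\to[0,1]$ with disjoint supports, such that $\psi_0=1$ in $B^n(r_1)$ and $\psi_1=1$ outside $B^n(R)$. Multiplication by a non-negative function preserves \eqref{eq:QC}.

We first construct a mapping with at least two poles which omits an open set. The poles are the radial ones of \cite{IM}, and the mapping onto a cylinder is of the type considered in \cite{GV}.

\begin{lem}\label{lem:model}
Let $n\ge3$ and $K\ge2$. There are a ball $D$, a finite set $P\subset D$ with at least two points, a ball $Y$, and a locally Lipschitz mapping $g\colon\bar D\setminus P\to\R^n\setminus Y$ with $|Dg|^n\le KJ_g$, such that each $p\in P$ has the following property. As $x\to p$, we have $|g(x)|\to\infty$ and $|Dg(x)|\le C|x-p|^{-1-1/K}$, and $g/|g|$ has degree $-1$ on small spheres about $p$.
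\end{lem}

\begin{proof}
Let $a=2^{-(n-1)/n}$. For $x=(x',x_n)$ with $x_n>0$, let
\[
\Psi(x)=(z,s)=\Big(\frac{x'}{|x|+x_n},\,a\log|x|\Big).
\]
This is an orientation preserving diffeomorphism of the upper half-space onto $B^{n-1}(1)\times\R$, and $z$ is the stereographic projection of $x/|x|$. The singular values of $|x|D\Psi(x)$ are $t,\ldots,t,a$, where $t=(1+|z|^2)/2\in[1/2,1)$. So the distortion of $D\Psi$ is
\[
\max\{t/a,(a/t)^{n-1}\}\le2^{(n-1)/n}<2,
\]
and $D\Psi$ is conformal where $|z|^2=2a-1$. We wrap the cylinder around a large circle by
\[
W(z,s)=\big((L+z_1)\cos(s/L),\,z_2,\ldots,z_{n-1},\,(L+z_1)\sin(s/L)\big).
\]
This mapping is bounded and orientation preserving, and the singular values of $DW$ are $1,\ldots,1,1+z_1/L$. We fix $L$ so large that $W\circ\Psi$ has distortion at most $2$.

Let $z^0=(0,\sqrt{2a-1},0,\ldots,0)\in B^{n-1}(1)$ and $h=W\circ\Psi-W(z^0,0)$. The zeros of $h$ are the points $\Psi^{-1}(z^0,2\pi Lk)$, $k\in\Z$, and $Dh$ is conformal at each of them. Let $D$ be a ball, compactly contained in the half-space, that contains at least two zeros and has none on its boundary. Let $P$ be the set of zeros in $D$.

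Near $p\in P$ we have $h(x)=Dh(p)(x-p)+O(|x-p|^2)$. We multiply the remainder by a smooth function that vanishes in $B^n(p,\eps)$, equals one outside $B^n(p,2\eps)$, and has gradient $O(1/\eps)$. In $B^n(p,2\eps)$ the new differential is $Dh(p)+O(\eps)$. Thus, for small $\eps$, the distortion is still at most $2$ and there are no new zeros. In $B^n(p,\eps)$ we then replace the mapping by
\[
Dh(p)(x-p)\,(|x-p|/\eps)^{1/K-1},
\]
which has distortion $K$. Let $\tilde h$ be the result of these changes at all $p\in P$. We set $g=\iota\circ\tilde h$, where $\iota$ is the inversion in the unit sphere followed by the reflection in a coordinate hyperplane. Since $\tilde h$ is bounded, $g$ omits a ball $Y$ about the origin. The remaining properties follow from the formula for $\tilde h$ near $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $g$ be as in Lemma \ref{lem:model}, and let $\Lambda\ge1$. Take an orientation preserving M\"obius transformation of $(\R^n\cup\{\infty\})\setminus B^n(1)$ onto $\bar D$, and follow it by a high iterate of an orientation preserving hyperbolic automorphism of $D$. On compact subsets of $D$, the iterates tend to a point of $\partial D$ and their derivatives tend to zero. Hence we can choose the composition $T$ so that $T^{-1}P\subset A(1,r_1)$ and so that $h=\Lambda\,g\circ T$ satisfies $|Dh|\le1$ in $A(r_1,R)$.

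Let $f_0$ be a Lipschitz mapping of $\R^n$ equal to $h$ on $S^{n-1}(1)$, and let $y\in\Lambda Y$. The mapping $h$ omits $y$ and has a finite limit, different from $y$, at infinity. So its degree about $y$ is $0$ on large spheres, while it is $-1$ on a small sphere about each point of $T^{-1}P$. By additivity, $\deg(y,f_0,B^n(1))=\#P\ge2$. Thus
\[
\exc(f_0,1)\ge\Lambda^n|Y| .
\]

Let $\zeta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ near $S^{n-1}(1)$ and to $0$ near $T^{-1}P$. We define
\[
\rho=df_0\ \text{ in }B^n(1),\qquad\rho=\zeta\psi_0\,dh+\psi_1\,dx\ \text{ elsewhere}.
\]
Near $S^{n-1}(1)$, this frame is the differential of a Lipschitz mapping. It $K$-quasiconformally connects $df_0$ and $dx$ in $A(1,R)$, and in this annulus
\[
d\rho=\psi_0\,d\zeta\wedge dh+\zeta\,d\psi_0\wedge dh+d\psi_1\wedge dx .
\]
The last two terms vanish in $A(1,r_1)$ and are bounded independently of $\Lambda$. It remains to show that, for fixed $h$, the function $\zeta$ can make
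\[
X=\int_{A(1,R)}|\nabla\zeta|^q|Dh|^q(|x|-1)^{2q-n}\,dx
\]
arbitrarily small. Let $\theta_\eps(t)$ be $0$ for $t\le\eps^2$, $1$ for $t\ge\eps$, and $\log(t/\eps^2)/\log(1/\eps)$ in between.

If $q\le nK/(2K+1)$, we take $\zeta(x)=\theta_\eps(\dist(x,T^{-1}P))$. For small $\eps$,
\[
X\le\frac C{\log^q(1/\eps)}\int_{\eps^2}^\eps t^{\,n-q(2+1/K)}\,\frac{dt}t .
\]
This tends to zero as $\eps\to0$; in the endpoint case we use $nK/(2K+1)>1$. If $q\ge n-1$, we take $\zeta(x)=1-\theta_\eps(|x|-1)$. Since $Dh$ is bounded near $S^{n-1}(1)$,
\[
X\le\frac C{\log^q(1/\eps)}\int_{\eps^2}^\eps t^{\,q-n+1}\,\frac{dt}t\to0 .
\]
Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Here $R=2$. Let $k\colon\R\to\R$ be smooth, with $k(t)=t$ for $|t|\ge1$, $k'(t)>0$ for $|t|\ge1/16$, and $k(1/2)=k(-1/2)$. Let $\phi\in C^\infty_0(B^{n-1}(1/16))$ satisfy $0\le\phi\le1$ and $\phi(0)=1$, and set
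\[
\gamma(x)=x_n+\phi(x')(k(x_n)-x_n).
\]
Then $\partial_n\gamma\ge c>0$ outside $B^n(1/8)$. Let $\chi\in C^\infty_0(B^n(1/4))$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B^n(1/8)$. Let $\psi$ be a smooth non-decreasing function which is $0$ near $[0,3/2]$ and $1$ on $[2,\infty)$. For $0<\eps\le1$ we define a smooth $1$-form by
\[
\tau=\begin{cases}
\eps\,\big(\chi\,dx_n+(1-\chi)\,d\gamma\big),&|x|\le3/2,\\
d\big(x_n(\eps+(1-\eps)\psi(|x|))\big),&|x|\ge3/2.
\end{cases}
\]
Then $|\tau|\le C$, the $dx_n$-coefficient of $\tau$ is at least $c\eps$, and $|d\tau|\le C\eps$. Moreover, $d\tau=0$ outside $B^n(1/4)$.

Let $\Phi$ be a diffeomorphism of $\R^n$ that is the identity outside $B^n(3/2)$, fixes the two points $(0,\pm1/2)$, and satisfies $\Phi^{-1}\bar B^n(1/4)\subset A(1,3/2)$. We set
\[
\rho=\Phi^*(dx_1,\ldots,dx_{n-1},\tau),\qquad f_0=(\Phi_1,\ldots,\Phi_{n-1},\eps\,\gamma\circ\Phi).
\]
The frame $\rho$ $K$-quasiconformally connects $df_0$ and $dx$ in $A(1,2)$ with $K=K_0(n)/\eps$. Since $d\rho$ is supported in a fixed compact subset of the annulus, the right side of \eqref{eq:main}, without its constant, is at most $C(n,q)\eps^n$.

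The mapping $f_0$ has positive Jacobian in $B^n(1)$ and takes the same value at the points $(0,\pm1/2)$. Hence $\exc(f_0,1)>0$. Changing $\eps$ only rescales the last coordinate, so $\exc(f_0,1)=c(n)\eps$. The constant in \eqref{eq:main} is therefore at least $c(n,q)\eps^{1-n}$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:plane}]
We identify $\R^2$ with $\mathbb C$, and a complex $1$-form with the frame of its real and imaginary parts. Every frame $\varphi\,dz$ is then $1$-quasiconformal. For small $\eps>0$, let $p=1+\eps$ and
\[
f_0(z)=\log(p^2-z^2)\quad\text{in }\bar B^2(1),\qquad\varphi(z)=\frac1{z-p}+\frac1{z+p}.
\]
We extend $f_0$ to a Lipschitz mapping of the plane. In the disk, $f_0'=\varphi$ and $f_0$ is an injective holomorphic function of $z^2$. So it has degree two over its image, and
\[
\exc(f_0,1)=\frac12\int_{B^2(1)}|\varphi|^2\ge c\log(1/\eps).
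\]
Let $\zeta$ be smooth with values in $[0,1]$, equal to $0$ in the two disks $B^2(\pm p,\eps/4)$ and to $1$ outside $B^2(\pm p,\eps/2)$, with $|\nabla\zeta|\le C/\eps$. The frame $\rho=(\zeta\psi_0\varphi+\psi_1)\,dz$ $1$-quasiconformally connects $df_0$ and $dx$ in $A(1,R)$. We have $|d\rho|\le C\eps^{-2}$ in $B^2(\pm p,\eps/2)$, $|d\rho|\le C$ in $A(r_1,R)$, and $d\rho=0$ elsewhere. Hence
\[
\int_{A(1,R)}|d\rho|\,w(|z|-1)\le C+C\max_{[\eps/2,3\eps/2]}w=o\big(\log^{1/2}(1/\eps)\big)
\]
as $\eps\to0$. The square of this quantity cannot bound $\exc(f_0,1)$.
\end{proof}

\end{document}
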